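\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\End}{{\rm End}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\lt}{{\rm lt}}

\begin{document}

\title{On the local-global divisibility of torsion points on abelian varieties of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
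\maketitle

\begin{abstract}
Let $\A$ be an abelian variety over a number field $k$. For every sufficiently large prime $p$, we determine whether the local-global divisibility by the powers of $p$ holds for the torsion points of $\A$ over all the finite extensions of $k$. This happens for infinitely many $p$ if and only if each geometric simple factor of $\A$ has complex multiplication or is of $\GL_2$-type. If $k$ has a real place, we prove the principle for the torsion points of every $\GL_2$-type variety at every odd good prime. We also answer two questions of Gillibert and Ranieri, on ramified primes and on bad primes.

Finally, we prove that every finite Galois module is the whole torsion subgroup of an abelian variety with geometric endomorphism ring $\Z$. In particular every finite abelian group is the rational torsion subgroup of an absolutely simple abelian variety over $\Q$, and such varieties give counterexamples to the local-global divisibility by every prime power.
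\end{abstract}

\section{Introduction}

Let $\A$ be an abelian variety defined over a number field $k$ and let $p$ be a prime number. We say that a point of $\A(k)$ is \emph{locally divisible} by $p^n$ if it belongs to $p^n\A(k_v)$ for all but finitely many places $v$ of $k$. We study the following case of the local-global divisibility problem of Dvornicich and Zannier \cite{DZ}.

\par\bigskip\noindent {\sc Problem}: \emph{Suppose that a torsion point $P\in\A(k)$ is locally divisible by $p^n$. Does $P$ belong to $p^n\A(k)$?}

\par\bigskip\noindent When the answer is positive for all $P$ and all $n$, we say that the \emph{torsion principle} holds for $(\A,k,p)$.

For arbitrary rational points, Dvornicich and Zannier \cite{DZ}, \cite{DZ3} related the question to a subgroup of $H^1(\Gal(k(\A[p^n])/k),\A[p^n])$. Their method has been applied to elliptic curves \cite{PRV}, to abelian varieties with conditions on the Galois action \cite{GR2} and to $\GL_2$-type varieties \cite{GR3}; see \cite{DP} for a survey. Creutz \cite{C} showed that, over $\Q$, no prime is free of counterexamples to the analogous principle for torsors. His varieties come from cyclic covers of the line, and so they have extra endomorphisms. A neighbouring question, on the order of the torsion subgroup up to isogeny, is studied in \cite{K}, \cite{CY} and \cite{AC}.

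Gillibert and Ranieri \cite{GR} found that torsion points behave better than arbitrary points. Recall that $\A$ is of $\GL_2$-type if $\End_k(\A)\otimes\Q$ contains a number field $E$ of degree $\dim\A$. A prime is \emph{good} if it does not divide the index of $E\cap\End_k(\A)$ in $\OO_E$, and \emph{bad} otherwise. By \cite[Theorems 2 and 3]{GR}, the torsion principle holds if $\A$ is of $\GL_2$-type and $p$ is odd, good and completely split in $E$. In particular it holds for elliptic curves and odd $p$. Nothing is required of the field, so the conclusion persists over every finite extension of $k$.

Our first result determines, for large $p$, all the abelian varieties with this property. Let $V_p(\A)$ be the rational Tate module and let $\g_p\subseteq\End(V_p(\A))$ be the Lie algebra of the image of $\Gal(\overline k/k)$.

\begin{thm}\label{teo1}
Let $\A$ be an abelian variety over a number field $k$. There exists $p_0$ such that, for every prime $p>p_0$, the following conditions are equivalent.
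\begin{enumerate}[(a)]
\item The torsion principle holds for $(\A,L,p)$, for every finite extension $L/k$.
\item There exists $r\geq0$ such that, for every finite extension $L/k$, every $n$ and every torsion point $P\in\A(L)$ locally divisible by $p^n$, we have $p^rP\in p^n\A(L)$.
\item For every irreducible $\g_p$-submodule $W$ of $V_p(\A)$, the image of $[\g_p,\g_p]$ in $\End(W)$ has dimension at most $3$ over $\Q_p$.
\end{enumerate}
\end{thm}

The proof does not use the Mumford--Tate conjecture. It gives the following converse to the theorem of Gillibert and Ranieri.

\begin{cor}\label{cor2}
Condition (a) holds for infinitely many primes $p$ if and only if every simple factor of $\A_{\overline k}$ has complex multiplication or is of $\GL_2$-type.
\end{cor}

Thus the splitting hypothesis of \cite{GR} cannot be dropped if the field is arbitrary. Our second result shows that a mild condition on the field makes it unnecessary, in every dimension. For a prime $\PP$ of $E$ above a good prime, let $\overline\rho_\PP\colon\Gal(\overline k/k)\to\GL_2(\OO_E/\PP)$ be the representation on $\A[\PP]$.

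\begin{thm}\label{teo3}
Let $\A$ be a $\GL_2$-type variety over a number field $k$ and let $p$ be a good prime. Suppose that, for each prime $\PP$ of $E$ above $p$, either $\det\overline\rho_\PP$ is non-trivial, or $p$ is odd and $E_\PP=\Q_p$. Then the torsion principle holds for $(\A,k,p)$. In particular it holds in the following two cases:
\begin{enumerate}[(i)]
\item $p$ is odd and $k$ has a real place;
\item $\zeta_p\notin k$, and the Rosati involution of some polarization defined over $k$ is the identity on $E$.
\end{enumerate}
\end{thm}

For instance, the torsion principle holds at all the odd good primes for every abelian variety over $\Q$ attached to a newform of weight $2$.

At the end of \cite[Section 5]{GR}, after giving counterexamples on surfaces at large inert primes, the authors ask what happens at the ramified primes and at the bad primes. At a good ramified prime the principle holds under the hypotheses of Theorem \ref{teo3}, and it can fail without them (Proposition \ref{pro15}). At a bad prime it can fail even if $p$ splits completely and the field has a real place (Proposition \ref{pro16}).

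The counterexamples mentioned so far are obtained by enlarging the ground field. Our last theorem shows that, if the field is fixed and the dimension is not, the torsion points are subject to no restriction at all.

\begin{thm}\label{teo4}
Let $L/k$ be a Galois extension of number fields and let $M$ be a finite $\Gal(L/k)$-module. There exists an abelian variety $\A$ over $k$ such that $\End_{\overline k}(\A)=\Z$ and $\A(L)_{\rm tors}\simeq M$ as $\Gal(L/k)$-modules.
\end{thm}

Restriction of scalars easily gives an abelian variety whose torsion contains $M$. The point of the theorem is to have no other torsion and no endomorphisms. Taking $L=k=\Q$, we see that every finite abelian group is isomorphic to $\A(\Q)_{\rm tors}$ for some absolutely simple $\A$. For our problem we get the following consequence.

\begin{cor}\label{cor5}
Let $k$ be a number field and let $q>1$ be a prime power. There exist an abelian variety $\A$ over $k$ with $\End_{\overline k}(\A)=\Z$ and a point $P\in\A(k)$ of order $q$, such that $P\in q\A(k_v)$ for every place $v$ of $k$, while no non-zero multiple of $P$ belongs to $q\A(k)$.
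\end{cor}

Two limits of these results should be stated. The constant $p_0$ depends on $\A$ and we do not make it explicit. Moreover we do not decide whether the local-global divisibility holds on all abelian varieties once $p$ is large in terms of $\dim\A$ and $[k:\Q]$ alone. For torsion points this would follow from the uniform boundedness conjecture, and Corollary \ref{cor5} shows that the dimension has to appear in such a bound.

The paper is organized as follows.

In Section \ref{sec2} we translate the problem into a question on fixed points of compact groups of matrices. In Section \ref{sec3} we answer this question positively for two families of groups of $2\times2$ matrices.

In Section \ref{sec4} we show how to obtain counterexamples from linear algebra in $\g_p$.

We prove Theorem \ref{teo1} and Corollary \ref{cor2} in Section \ref{sec5}, and we treat $\GL_2$-type varieties in Section \ref{sec6}.

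Section \ref{sec7}, which is independent of the others, contains the proofs of Theorem \ref{teo4} and Corollary \ref{cor5}.

\section{Preliminary results}\label{sec2}

Let $T$ be a free $\Z_p$-module of finite rank and put $V=T\otimes\Q_p$, $M=V/T$. Let $G$ be a closed subgroup of $\GL(T)$. We write $M^G$ and $M^g$ for the points fixed by $G$ and by an element $g$. We say that $(G,T)$ \emph{satisfies} (LG) if
\[
M^G\cap\bigcap_{g\in G}p^nM^g=p^nM^G\qquad\text{for every }n\geq1 .
\]
If $T$ is a direct sum of $G$-stable submodules, then (LG) can be checked on each summand.

\begin{lem}\label{lem6}
Let $T=T_p(\A)$, so that $M=\A[p^\infty]$, and let $G$ be the image of $\Gal(\overline k/k)$. A point $P\in M^G$ is locally divisible by $p^n$ if and only if $P\in p^nM^g$ for every $g\in G$. The torsion principle holds for $(\A,k,p)$ if and only if $(G,T)$ satisfies {\rm (LG)}.
\end{lem}

\begin{proof}
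This is the usual argument of \cite{DZ}. The solutions of $p^nD=P$ form a finite $G$-stable subset of $M$. At a place $v$ where this set is unramified, one of them is defined over $k_v$ exactly when a Frobenius element at $v$ fixes one of them. So the first assertion follows from Chebotarev's theorem. The second follows from the first, because multiplication by $p$ is bijective on the prime-to-$p$ part of $\A(k)_{\rm tors}$.
\end{proof}

\begin{lem}\label{lem7}
Let $G_0$ be an open subgroup of $G$ of index prime to $p$. If $(G_0,T)$ satisfies {\rm (LG)}, then so does $(G,T)$.
\end{lem}

\begin{proof}
If $P\in M^G$ and $P=p^nD$ with $D\in M^{G_0}$, replace $D$ by $[G:G_0]^{-1}\sum_{g\in G/G_0}gD$.
\end{proof}

\begin{lem}\label{lem8}
Let $\OO$ be the maximal order of a finite-dimensional division algebra over $\Q_p$. Let $G$ be a closed subgroup of $\OO^\ast$, acting on $T=\OO$ by right multiplication. Then $(G,T)$ satisfies {\rm (LG)}.
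\end{lem}

\begin{proof}
Let $\nu$ be the valuation of the algebra. The class of $x$ is fixed by $g$ if and only if $\nu(x)+\nu(g-1)\geq0$. Hence $M^G=M^g$ when $\nu(g-1)$ is minimal.
\end{proof}

We shall need the following known facts. Let ${\bf G}_p\subseteq\GL(V_p(\A))$ be the identity component of the Zariski closure of the image of $\Gal(\overline k/k)$.

\begin{pro}\label{pro9}
Let $\A$ be an abelian variety over a number field $k$.
\begin{enumerate}[(1)]
\item The Lie algebra of ${\bf G}_p$ is $\g_p$, and it contains the scalars.
\item The group ${\bf G}_p$ is reductive and its commutant is $\End_{\overline k}(\A)\otimes\Q_p$.
\item The highest weights of ${\bf G}_p$ on $V_p(\A)\otimes\overline\Q_p$ are zero or minuscule on each simple factor.
\item For all large $p$, the group ${\bf G}_p$ is quasi-split over $\Q_p$.
\item For all large $p$, the $\Z_p$-algebra generated by $\Gal(\overline k/k)$ in $\End(T_p(\A))$ is the commutant of $\End_k(\A)$.
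\end{enumerate}
\end{pro}

\begin{proof}
Assertion (1) is due to Bogomolov \cite{B}. Assertions (2) and (5) are due to Faltings; see \cite{F} and \cite{D2}. For (3) see \cite[Corollary 5.11]{P}. For (4) see \cite{LP} or \cite{W}, where ${\bf G}_p$ is shown to be unramified for large $p$.
\end{proof}

\section{Computing the fixed points in rank two}\label{sec3}

Let $K$ be a finite extension of $\Q_p$, with ring of integers $\OO$, uniformizer $\pi$, residue field $\F$ and normalized valuation $\nu$. The valuation of a vector or of a matrix is the least valuation of its entries. In this section $T=\OO^2$ and $M=(K/\OO)^2$.

In the first proposition a single element of the group detects divisibility. We begin by diagonalizing an element of finite order, as is customary for residually reducible representations.

\begin{pro}\label{pro10}
Let $G$ be a closed subgroup of $\GL_2(\OO)$. Suppose that $M^G$ is finite and that $\det G\not\subseteq1+\pi\OO$. Then there exists $g\in G$ such that $M^G\cap p^nM^g=p^nM^G$ for every $n$. In particular $(G,T)$ satisfies {\rm (LG)}.
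\end{pro}

\begin{proof}
We can suppose $M^G\neq0$, so that $G$ fixes a non-zero vector of $\F^2$. Choose an element of $G$ whose determinant is not $1$ modulo $\pi$, and let $\tau\in G$ be its prime-to-$p$ part. Then $\tau$ has finite order prime to $p$, and its eigenvalues modulo $\pi$ are $1$ and an element different from $1$. By Hensel's lemma there is a basis of $T$ in which
\[
\tau=\begin{pmatrix}1&0\\0&\xi\end{pmatrix},\qquad\xi\not\equiv1\pmod\pi .
\]
Write the elements of $G$ in this basis as $h=\left(\begin{smallmatrix}a_h&b_h\\c_h&d_h\end{smallmatrix}\right)$. Since $M^\tau=(K/\OO)\oplus0$, we have
\[
M^G=(\pi^{-s}\OO/\OO)\oplus0,\qquad s=\min_{h\in G}\min\{\nu(a_h-1),\nu(c_h)\},
\]
and $1\leq s<\infty$. In particular every $d_h$ is a unit.

\medskip
{\bf The case where $\nu(c_h)>s$ for every $h$.} Choose $g$ with $\nu(a_g-1)=s$. Replacing $g$ by $\tau g$ does not change the first row, so we can suppose $d_g\not\equiv1\pmod\pi$. Then
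\[
\det(g-1)=(a_g-1)(d_g-1)-b_gc_g
\]
has valuation $s$. So the $\OO$-module $M^g$ has length $s$, and $M^g=M^G$.

\medskip
{\bf The case where $\nu(c_h)=s$ for some $h$.} Put $g=\tau h\tau^{-1}h^{-1}$. Its second row is given by
\[
c_g=\frac{(\xi-1)c_hd_h}{\det h},\qquad d_g=1+\frac{(1-\xi)b_hc_h}{\det h}.
\]
Thus $\nu(c_g)=s$ and $\nu(d_g-1)\geq s$. Let $(x_1,x_2)\in K^2$ represent a point $D\in M^g$ such that $p^nD$ is a non-zero element of $M^G$. Then $p^nx_2\in\OO$ and $p^nx_1\notin\OO$, so $\nu(x_1)<\nu(x_2)$. It follows that $c_gx_1+(d_g-1)x_2$ has valuation exactly $s+\nu(x_1)$. This element lies in $\OO$, because $g$ fixes $D$. Hence $\nu(x_1)\geq-s$. So $(x_1,0)$ represents a point $D'\in M^G$, and $p^nD'=p^nD$.
\end{proof}

For $K=\Q_p$ the next proposition is the theorem of Gillibert and Ranieri. We need to allow scalars from a larger ring, and we give a different proof.

\begin{pro}\label{pro11}
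Suppose that $p$ is odd and that $K/\Q_p$ is unramified. Let $G$ be a closed subgroup of $\OO^\ast\cdot\GL_2(\Z_p)$. Then $(G,T)$ satisfies {\rm (LG)}.
\end{pro}

\begin{proof}
We can suppose $M^G\neq0$. Then $G$ fixes a non-zero vector of $\F^2$, so the kernel of the determinant modulo $p$ is a pro-$p$ group. By Lemma \ref{lem7} we can suppose that $G$ itself is a pro-$p$ group.

Let $P\in M^G$ have order $p^r>1$ and suppose that $P\in p^nM^g$ for all $g$. Put $m=n+r$ and $R=\OO/p^m\OO$, and replace $G$ by its image in $\GL_2(R)$. For every $g\in G$ there is a primitive vector $x_g\in R^2$ such that
\[
gx_g=x_g,\qquad p^{-r}x_g=P .
\]
These vectors are all congruent modulo $p$. It suffices to show that $G$ fixes one of them. We can suppose $G\neq1$.

For a non-zero vector or matrix $z$ over $R$, we denote by $\lt(z)$ its leading term, that is, the reduction modulo $p$ of $p^{-\nu(z)}z$.

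Choose $g_1\in G$ such that $\nu_1=\nu(g_1-1)$ is minimal. Complete $e_1=x_{g_1}$ to a basis $e_1,e_2$ of $R^2$, and put
\[
u(g)=(g-1)e_1,\qquad w(g)=(g-1)e_2 .
\]
Up to a unit we have $x_g=e_1+y_ge_2$ with $y_g\in pR$. Therefore
\begin{equation}\label{eq1}
u(g)=-y_g\,w(g)\qquad\text{for every }g\in G .
\end{equation}
In particular, if $g\neq1$, then $\nu(g-1)=\nu(w(g))$ and the columns of $\lt(g-1)$ are $0$ and $\lt(w(g))$.

Suppose that $G$ does not fix $e_1$. Among the elements with $u(g)\neq0$, choose $g_2$ such that $\nu_2=\nu(w(g_2))$ is maximal. We have $\nu_1\leq\nu_2<m$. Put $\omega_i=\lt(w(g_i))$ for $i=1,2$.

In our basis $g_1=\left(\begin{smallmatrix}1&b\\0&d\end{smallmatrix}\right)$ with $d\equiv1\pmod p$. For $N\geq1$ we have $w(g_1^N)=(1+d+\dots+d^{N-1})\,w(g_1)$. Since $p$ is odd, the sum in brackets is congruent to $N$ modulo $pN$. Take $N=jp^{\nu_2-\nu_1}$ with $j\geq1$, and put $h_j=g_2g_1^N$. Then
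\[
u(h_j)=u(g_2)\neq0,\qquad w(h_j)=w(g_2)+w(g_1^N)+(g_2-1)w(g_1^N).
\]
The last term is divisible by $p^{\nu_2+1}$. Indeed, if $\nu_2\geq1$, then $g_2\equiv1\pmod p$. If $\nu_2=0$, then $w(g_1^N)$ is a multiple of $e_1$ modulo $p$, and $u(g_2)\equiv0\pmod p$. Hence
\[
w(h_j)\equiv p^{\nu_2}(\omega_2+j\omega_1)\pmod{p^{\nu_2+1}} .
\]
By the maximality of $\nu_2$, the vector $\omega_2+j\omega_1$ is non-zero for every $j$. By (\ref{eq1}) applied to $g_2$ and to $h_1$, both $\omega_2$ and $\omega_2+\omega_1$ are multiples of $\lt(u(g_2))$. So $\omega_2=\kappa\omega_1$ with $\kappa\in\F\setminus\F_p$. This gives
\begin{equation}\label{eq2}
\lt(g_2-1)=\kappa\,\lt(g_1-1).
\end{equation}

We now return to the original basis. Lift $g_i$ to $z_i\rho_i$, with $z_i\in\OO^\ast$ and $\rho_i\in\GL_2(\Z_p)$. The trace of $g_i$ is $2$ modulo $p$, so the reduction of $z_i$ lies in $\F_p$. Modulo scalar matrices, $g_i-1$ is equal to $z_i\rho_i$. Therefore the class of $\lt(g_i-1)$ in ${\rm M}_2(\F)/\F$ belongs to ${\rm M}_2(\F_p)/\F_p$. This class is non-zero, because $\lt(g_i-1)$ has rank one. Then (\ref{eq2}) forces $\kappa\in\F_p$, a contradiction.
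\end{proof}

\section{Finding counterexamples in the Lie algebra}\label{sec4}

Let $V$ be a finite-dimensional $\Q_p$-vector space and let $\g$ be a Lie subalgebra of $\End(V)$. An \emph{obstruction} for $(\g,V)$ consists of a non-zero vector $e\in V$, a linear subspace $U\subseteq\g$ with $Ue=0$, and a linear map $c\colon U\to\g e$, such that:
\begin{enumerate}[(O1)]
\item $c(X)\in XV$ for every $X\in U$;
\item there is no $y\in V$ such that $c(X)=Xy$ for every $X\in U$.
\end{enumerate}
This is a linear analogue of a non-trivial cocycle satisfying the local conditions of \cite{DZ}. The space $U$ need not be a subalgebra. The requirement that $c$ take values in $\g e$ is what makes the counterexample below a torsion point.

\begin{pro}\label{pro12}
Let $G$ be a closed subgroup of $\GL(T)$ with Lie algebra $\g$, and suppose that $(\g,V)$ has an obstruction. For every $r\geq0$ there exist an open subgroup $G'$ of $G$, a point $P\in M^{G'}$ and $n\geq1$, such that $P\in p^nM^g$ for every $g\in G'$, but $p^rP\notin p^nM^{G'}$.
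\end{pro}

\begin{proof}
After scaling, $e\in T$. Choose a linear map $Y\colon U\to\g$ such that $Y(X)e=c(X)$. Choose a lattice $U_0$ in $U$ such that $U_0$ and $Y(U_0)$ are contained in $\End(T)$.

The maps $X\mapsto Xy$ form a closed subspace of ${\rm Hom}(U,V)$, which does not contain $c$ by (O2). So there exists $u_0\geq1$ such that
\begin{equation}\label{eq3}
\text{no $y\in V$ satisfies $Xy-c(X)\in p^{u_0}T$ for all $X\in U_0$.}
\end{equation}
Put $u=u_0+r$. For a fixed $y$, the set of the $X\in U_0$ with $Xy-c(X)\in p^uT$ is open. By (O1) these sets cover the compact set $U_0$. So there exists $b\geq0$ such that, for every $X\in U_0$, we can find
\[
y_X\in p^{-b}T\quad\text{with}\quad Xy_X-c(X)\in p^uT .
\]
Put $j=b+u$ and $m=j+u$. For $X\in U_0$ put $X'=X+p^jY(X)\in\g$.

Fix an integer $a\geq m+2$ so large that $\exp(p^aX')\in G$ for every $X\in U_0$. Modulo $p^{a+m}$ we have $\exp(p^aX')\equiv1+p^aX'$, and the map $X\mapsto1+p^aX'$ is a group homomorphism. Hence
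\[
G'=\{g\in G\ :\ g\equiv1+p^aX'\pmod{p^{a+m}}\ \text{ for some }X\in U_0\}
\]
is an open subgroup of $G$, and every $X\in U_0$ corresponds to some $g\in G'$. If $g$ corresponds to $X$ and $x\in T$, then
\begin{equation}\label{eq4}
g\text{ fixes }p^{-a-m}x\in M\iff X'x\in p^mT .
\end{equation}
Let $P=p^{-u}e\in M$ and $n=a+m-u$. The point $P$ is fixed by $G'$, since $a\geq u$.

Let $g\in G'$ correspond to $X$, and put $x=e-p^jy_X\in e+p^uT$. Then
\[
X'x=p^j\bigl(c(X)-Xy_X\bigr)-p^{2j}Y(X)y_X\in p^mT,
\]
because $j+u=2j-b=m$. By (\ref{eq4}), the point $D=p^{-a-m}x$ is fixed by $g$, and $p^nD=P$.

Suppose now that $D\in M^{G'}$ and $p^nD=p^rP$. Then $D=p^{-a-m}(p^re-z)$ with $z\in p^uT$. By (\ref{eq4}), for every $X\in U_0$ we have
\[
p^{j+r}c(X)-Xz-p^jY(X)z\in p^mT .
\]
The last term lies in $p^mT$. So $y=p^{-j-r}z$ satisfies $Xy-c(X)\in p^{u_0}T$ for every $X\in U_0$, against (\ref{eq3}).
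\end{proof}

\begin{pro}\label{pro13}
Let ${\bf G}\subseteq\GL(V)$ be a connected quasi-split reductive group over $\Q_p$, whose Lie algebra $\g$ contains the scalars. Suppose that the highest weights of $V\otimes\overline\Q_p$ are zero or minuscule on each simple factor. Suppose that there is an irreducible submodule $W\subseteq V$ such that the image of $[\g,\g]$ in $\End(W)$ has dimension greater than $3$. Then $(\g,V)$ has an obstruction.
\end{pro}

\begin{proof}
An obstruction for the image of $\g$ in $\End(W)$ gives one for $(\g,V)$: we lift $U$ to a subspace of $\g$, and (O2) persists because $W$ is a direct summand of $V$. So we can suppose that $V=W$.

Fix a Borel subgroup and a maximal torus in it, both defined over $\Q_p$. The group $\Gamma=\Gal(\overline\Q_p/\Q_p)$ permutes the set $\Delta$ of the simple roots, and $\Delta$ has at least two elements. For $\alpha\in\Delta$ choose a standard $\mathfrak{sl}_2$-triple $(X_\alpha,H_\alpha,Y_\alpha)$ in $\g\otimes\overline\Q_p$. We can make these choices compatibly with $\Gamma$, by choosing, for one root $\alpha$ in each orbit, a root vector rational over the field of definition of $\alpha$.

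Let $e\in V$ be a non-zero vector killed by the nilpotent radical of the Borel subalgebra. Since $V$ is irreducible, the highest weights $\lambda$ of $V\otimes\overline\Q_p$ form one $\Gamma$-orbit. So $e=\sum_\lambda e_\lambda$, where each $e_\lambda$ is a non-zero highest weight vector of weight $\lambda$.

For a $\Gamma$-orbit $S\subseteq\Delta$, let $H_S\in\g$ be the sum of the positive coroots of the root system spanned by $S$. It is a combination of the $H_\alpha$, $\alpha\in S$, with positive coefficients. The integer $n_S=\lambda(H_S)\geq0$ does not depend on $\lambda$, and $H_Se=n_Se$. If the coefficients $x_\alpha$ are all non-zero, then $X=\sum_{\alpha\in S}x_\alpha X_\alpha$ belongs to an $\mathfrak{sl}_2$-triple with semisimple element $H_S$. Therefore, when $X\in\g$,
\begin{equation}\label{eq5}
\text{every $w\in V$ with $H_Sw=tw$ for some $t>0$ lies in $XV$.}
\end{equation}

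{\bf The case of at least two orbits.} Since $V$ is faithful and generated by $e$, there is an orbit $S$ with $n_S>0$. Put $w=\sum_{\alpha\in S}Y_\alpha e\in\g e$. The non-zero vectors among the $Y_\alpha e_\lambda$ are linearly independent, and $Y_\alpha e_\lambda\neq0$ when $\lambda(H_\alpha)>0$. So $w\neq0$.

We choose a second orbit $S'$. If some other orbit is joined to $S$ in the Dynkin diagram, we take it as $S'$. Otherwise $\Delta\setminus S$ is the diagram of a non-zero ideal of $\g$, and by faithfulness it contains an orbit $S'$ with $n_{S'}>0$. The integer $\alpha(H_{S'})\leq0$ is the same for all $\alpha\in S$, and it is negative in the first case. In both cases $w$ is an eigenvector of $H_{S'}$ with eigenvalue $n_{S'}-\alpha(H_{S'})>0$. Put $N=\sum_{\beta\in S'}X_\beta\in\g$. Then $Ne=0$, and $w\in NV$ by (\ref{eq5}).

Let $H_0$ be the rational combination of the simple coroots on which the roots of $S$ take the value $-1$ and the other simple roots take the value $0$. It is fixed by $\Gamma$, so it lies in $\g$ and the rational number $\lambda(H_0)$ does not depend on $\lambda$. Put $H=H_0-\lambda(H_0)\cdot1\in\g$. Then
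\[
He=0,\qquad Hw=w,\qquad HN=NH .
\]
Let $U=\Q_pN\oplus\Q_pH$ and $c(sN+tH)=sw$. If $t=0$, then (O1) holds because $w\in NV$. If $t\neq0$, it holds because $sN+tH$ is invertible on $\ker(H-1)$, as $N$ is nilpotent. If we had $Ny=w$ and $Hy=0$, then $w=HNy=NHy=0$. This proves (O2).

\medskip
{\bf The case of one orbit.} Let $F$ be the field of definition of a simple root. The embeddings of $F$ in $\overline\Q_p$ are indexed by $\Delta$, and we write them as $x\mapsto x_\alpha$. We have $[F:\Q_p]\geq2$ and $n_\Delta>0$. Let $\Tr$ be the trace from $F$ to $\Q_p$.

Suppose first that $\lambda(H_\beta)=0$ for some $\lambda$ and some $\beta\in\Delta$. Here we imitate the cocycle used at inert primes in \cite[Section 5]{GR}. Let $U$ be the space of the elements $X(x)=\sum_\alpha x_\alpha X_\alpha$ with $x\in F$, and put
\[
c(X(x))=\Tr(x)\,e .
\]
This lies in $\g e$ because $\g$ contains the scalars, and (O1) follows from (\ref{eq5}). Suppose that $X(x)y=\Tr(x)e$ for every $x$. By the linear independence of the embeddings, $X_\beta y=e$. Projecting on the isotypic component of highest weight $\lambda$, we find that $e_\lambda$ lies in the image of $X_\beta$. But $e_\lambda$ spans a trivial module for the triple attached to $\beta$, and this is impossible. So (O2) holds.

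Suppose finally that $\lambda(H_\alpha)>0$ for all $\lambda$ and all $\alpha$. A minuscule weight of a simple root system is a fundamental weight. So the Dynkin diagram has no edges, and $\lambda(H_\alpha)=1$ for all $\lambda$ and $\alpha$. For $x\in F$ define the following elements of $\g$:
\[
H(x)=\frac12\Bigl(\Tr(x)\cdot1-\sum_\alpha x_\alpha H_\alpha\Bigr),\qquad Y(x)=\sum_\alpha x_\alpha Y_\alpha .
\]
The map $x\mapsto Y(x)e$ is injective, the $H(x)$ commute with each other, and
\[
H(x)e=0,\qquad H(x)Y(x')e=Y(xx')e .
\]
Let $U=H(F)$ and $c(H(x))=\Tr(x)\,Y(1)e$. For $x\neq0$ this vector is equal to $H(x)Y(\Tr(x)/x)e$, which gives (O1). Suppose that $H(x)y=c(H(x))$ for every $x$. Then the equality $H(x)H(x')y=H(x')H(x)y$ gives $\Tr(x')x=\Tr(x)x'$ for all $x,x'\in F$. Taking $x'=1$ we get $F=\Q_p$, which is false. So (O2) holds.
\end{proof}

\section{The case of an arbitrary abelian variety}\label{sec5}

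{\bf Proof of Theorem \ref{teo1}.} Let $k'/k$ be a finite Galois extension over which all the endomorphisms of $\A$ are defined. Choose $p_0\geq\max\{2,[k':k]\}$ such that, for $p>p_0$, assertions (4) and (5) of Proposition \ref{pro9} hold for $\A$ over $k'$, and
\[
\End_{\overline k}(\A)\otimes\Z_p\simeq\prod_i{\rm M}_{n_i}(\OO_i),
\]
where each $\OO_i$ is the ring of integers of an unramified extension $K_i$ of $\Q_p$. This last condition holds at all but finitely many primes, for any order in a semisimple $\Q$-algebra. Let $p>p_0$. We get a decomposition
\[
T_p(\A)\simeq\bigoplus_iT_i^{n_i},
\]
stable under $\Gal(\overline k/k')$, where $T_i$ is a free $\OO_i$-module of some rank $r_i$. Put $V_i=T_i\otimes\Q_p$. By Proposition \ref{pro9}(2), the $V_i$ are the irreducible $\g_p$-submodules of $V_p(\A)$ up to isomorphism, and $V_i$ is absolutely irreducible as a $K_i$-linear representation. By Proposition \ref{pro9}(5), the Galois module $T_i/pT_i$ is irreducible over $k'$.

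Clearly (a) implies (b).

Suppose that (c) is false. By Propositions \ref{pro9} and \ref{pro13}, the pair $(\g_p,V_p(\A))$ has an obstruction. Given $r$, let $G'$, $P$ and $n$ be as in Proposition \ref{pro12}, and let $L$ be the finite extension of $k$ corresponding to $G'$. By Lemma \ref{lem6}, the point $P\in\A(L)$ is locally divisible by $p^n$. Every solution of $p^nD=p^rP$ lies in $\A[p^\infty]$, so $p^rP\notin p^n\A(L)$. Thus (b) is false.

Suppose that (c) is true, and let $L/k$ be finite. By Lemma \ref{lem7} we can replace $L$ by $Lk'$. By Lemma \ref{lem6} it is enough to prove (LG) on each $T_i$, for every closed subgroup of the image $G_i$ of $\Gal(\overline k/k')$ in $\GL(T_i)$. Let $\mathfrak s$ be the image of $[\g_p,\g_p]$ in $\End(V_i)$. The centre of $\g_p$ acts on $V_i$ by elements of $K_i$, so $V_i$ is absolutely irreducible over $K_i$ already for $\mathfrak s$.

If $\mathfrak s=0$, then $r_i=1$ and Lemma \ref{lem8} applies.

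Otherwise $\mathfrak s$ is semisimple and quasi-split of dimension $3$, so $\mathfrak s\simeq\mathfrak{sl}_2(\Q_p)$. By Proposition \ref{pro9}(3) we have $r_i=2$, and we can identify $V_i$ with $K_i^2$ so that $\mathfrak s=\mathfrak{sl}_2(\Q_p)$. The group $G_i$ normalizes $\mathfrak s$. Every automorphism of $\mathfrak s$ is a conjugation by an element of $\GL_2(\Q_p)$, and the centralizer of $\mathfrak s$ in $\GL_2(K_i)$ is $K_i^\ast=p^\Z\OO_i^\ast$. Hence
\[
G_i\subseteq\OO_i^\ast\cdot\GL_2(\Q_p).
\]
The group $\OO_i^\ast G_i\cap\GL_2(\Q_p)$ is compact. After a change of basis over $\Q_p$ it is contained in $\GL_2(\Z_p)$, and then $G_i\subseteq\OO_i^\ast\cdot\GL_2(\Z_p)$. Both $\OO_i^2$ and $T_i$ are stable under $G_i$, and $T_i/pT_i$ is irreducible. So $T_i=p^j\OO_i^2$ for some integer $j$. We conclude by Proposition \ref{pro11}. \qed

\bigskip
\noindent{\bf Proof of Corollary \ref{cor2}.} We keep the same notation. Let $\B$ be a simple factor of $\A_{\overline k}$. Let $f$ be the degree over $\Q$ of the maximal subfields of the division algebra $\End_{\overline k}(\B)\otimes\Q$. Since $V_p(\B)$ is free over such a subfield tensored with $\Q_p$, the modules $V_i$ that occur in $V_p(\B)$ have $r_i=2\dim\B/f$. Hence $r_i\leq2$ if and only if $\B$ has complex multiplication or is of $\GL_2$-type.

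If (a) holds for one prime $p>p_0$, then (c) holds, and we have just seen that $r_i\leq2$ for every $i$. Conversely, suppose that all the simple factors are of the stated kinds. Let $p>p_0$ split completely in the centres of their endomorphism algebras. Then every $V_i$ has dimension at most $2$ over $\Q_p$, so (c) holds. There are infinitely many such $p$. \qed

\begin{rem}\label{rem14}
Let $\A$ be an abelian surface such that $\End_k(\A)$ is an order in a quaternion algebra over $\Q$, and suppose that this order is maximal at $p$. If $p$ divides the discriminant of the algebra, then $T_p(\A)$ is free of rank one over the maximal order of a division algebra, and Lemma \ref{lem8} applies. So the hypothesis on the discriminant in \cite[Corollary 4]{GR} can be removed.
\end{rem}

\section{The case of $\GL_2$-type varieties}\label{sec6}

{\bf Proof of Theorem \ref{teo3}.} Since $p$ is good, $T_p(\A)$ is free of rank $2$ over $\OO_E\otimes\Z_p$ (see \cite[Proposition 2.2.1]{R}). So it is the direct sum of Galois modules $T_\PP$, one for each $\PP$ above $p$, and $T_\PP$ is free of rank $2$ over the ring of integers of $E_\PP$. Moreover $\A(k)_{\rm tors}$ is finite. If $\det\overline\rho_\PP$ is non-trivial, then $T_\PP$ satisfies (LG) by Proposition \ref{pro10}. If $p$ is odd and $E_\PP=\Q_p$, it satisfies (LG) by Proposition \ref{pro11}. Lemma \ref{lem6} gives the first assertion.

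Suppose that $k$ has a real place. The corresponding complex conjugation acts $E$-linearly on $H_1(\A(\C),\Q)$. Its two eigenspaces have dimension $\dim\A$ over $\Q$, hence dimension $1$ over $E$. So its determinant on every $T_\PP$ is $-1$. This proves (i).

In case (ii), the Weil pairing of the polarization is the trace of a Galois equivariant alternating form which is bilinear over $E\otimes\Q_p$. So the determinant on every $T_\PP$ is the cyclotomic character. It is non-trivial modulo $\PP$ because $\zeta_p\notin k$. \qed

\bigskip
We now turn to the two questions of \cite{GR}. For the rest of this section we suppose that
\begin{equation}\label{eq6}
\End_k(\A)\otimes\Q=\End_{\overline k}(\A)\otimes\Q=E,
\end{equation}
with $E$ totally real of degree $\dim\A$. We use Ribet's description of the Galois image \cite[Chapters IV and V]{R}, which is unconditional after \cite{F}; see also \cite{L}. For every $p$, the image is open in the group of the elements of $\GL_2(E\otimes\Q_p)$ with determinant in $\Q_p^\ast$. For large $p$, it contains $\SL_2(\OO_E\otimes\Z_p)$.

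\begin{pro}\label{pro15}
Assume {\rm (\ref{eq6})}. Let $p$ be any prime that does not split completely in $E$, for instance a ramified prime. Then conditions (a) and (b) of Theorem \ref{teo1} are false.
\end{pro}

\begin{proof}
By the description above, ${\bf G}_p$ is quasi-split. Choose $\PP$ above $p$ with $E_\PP\neq\Q_p$. The corresponding summand of $V_p(\A)$ is irreducible, and $[\g_p,\g_p]$ acts on it through $\mathfrak{sl}_2(E_\PP)$, which has dimension at least $6$. Apply Propositions \ref{pro13} and \ref{pro12} and Lemma \ref{lem6}.
\end{proof}

The next proposition applies, for example, to the modular Jacobian $J_0(41)$ over $\Q$.

\begin{pro}\label{pro16}
Assume {\rm (\ref{eq6})}, and suppose that $\dim\A=3$ and that $k$ has a real place. Let $p$ be a sufficiently large prime that splits completely in $E$. There exist a finite extension $L/k$ with a real place and an abelian variety $\B$, isogenous to $\A$ over $L$, with a point of order $p$ in $\B(L)$ which is locally divisible by $p$ and does not belong to $p\B(L)$.
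\end{pro}

\begin{proof}
Let $\iota$ be a complex conjugation attached to the real place. The module $\A[p^2]$ is the sum of three free $\Z/p^2\Z$-modules of rank $2$, one for each prime above $p$. In the $i$-th summand choose a basis $e_i,f_i$ with $\iota e_i=e_i$ and $\iota f_i=-f_i$. Let $U\subset\F_p^3$ be the plane $u_1+u_2+u_3=0$. For $u\in U$ define $g_u$ by
\[
g_ue_i=e_i+pu_if_i,\qquad g_uf_i=f_i .
\]
Since $p$ is large, $g_u\in\Gal(k(\A[p^2])/k)$. We have $\iota g_u\iota=g_{-u}$, so the elements $g_u$ and $g_u\iota$ form a group $G$, in which every $g_u\iota$ is conjugate to $\iota$. Let $L$ be the field fixed by $G$. It has a real place because $\iota\in G$.

The monomials $u_2u_3$, $u_1u_3$, $u_1u_2$ form a basis of the quadratic forms on $U$. So we can choose $\kappa_1,\kappa_2,\kappa_3\in\F_p$ such that
\[
Q(u)=\kappa_1u_2u_3+\kappa_2u_1u_3+\kappa_3u_1u_2
\]
has no non-trivial zero on $U$. Then every $\kappa_i$ is non-zero. Put $\kappa(x)=\sum\kappa_ix_i\in\F_p$. Let $H\subset\A[p]$ be generated by $p(f_1+f_2+f_3)$ and by the points $p\sum x_ie_i$ with $\kappa(x)=0$. It is stable under $G$, so $\B=\A/H$ is defined over $L$.

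For $x\in(\Z/p^2\Z)^3$, let $D_x$ be the image of $\sum x_ie_i$ in $\B$. All the $x$ with $\kappa(x)=1$ give the same point $P=pD_x$, which has order $p$ and lies in $\B(L)$. The point $D_x$ is fixed by $\iota$, and it is fixed by $g_u$ if and only if
\begin{equation}\label{eq7}
u_1x_1\equiv u_2x_2\equiv u_3x_3\pmod p .
\end{equation}

For every $u\in U$, the system (\ref{eq7}) has a solution with $\kappa(x)=1$. If some $u_i$ is zero, take $x_i=\kappa_i^{-1}$ and the other coordinates equal to zero. Otherwise take $x_i=u_1u_2u_3/(u_iQ(u))$. So every element of $G$ fixes a solution of $pD=P$. All these solutions are images of points of $\A[p^2]$. By Lemma \ref{lem6}, the point $P$ is locally divisible by $p$.

Suppose that $pD=P$ with $D\in\B(L)$. Lift $D$ to $\widetilde D\in\A[p^2]$. Then $(\widetilde D+\iota\widetilde D)/2$ is another lift, so $D=D_x$ for some $x$, and $\kappa(x)=1$. Applying (\ref{eq7}) with $u=(0,1,-1)$ and $u=(1,0,-1)$ we get $x\equiv0\pmod p$, a contradiction.
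\end{proof}

The variety $\B$ is of $\GL_2$-type with the same field $E$, and $p$ is necessarily bad for it. So the hypothesis that $p$ is good can be removed neither from Theorem \ref{teo3} nor from \cite[Theorem 3]{GR}.

\section{Proof of Theorem \ref{teo4} and Corollary \ref{cor5}}\label{sec7}

We use the classical abelian variety attached to the vanishing cycles of a Lefschetz pencil. We modify it by an isogeny, so that the torsion points fixed by the monodromy are exactly those of $M$, and then we specialize.

\medskip
\noindent{\bf Proof of Theorem \ref{teo4}.} Fix an embedding of $\overline k$ in $\C$ and an integer $q\geq1$ that kills $M$.

\medskip
{\bf The family.} There is an abelian variety $\B$ over $k$, of dimension at least $2$, with a Galois equivariant surjection $\B[q]\to M$. Indeed, let $\mathcal E$ be an elliptic curve over $k$ and put $L_1=L(\mathcal E[q])$. The $q$-torsion of $\B={\rm Res}_{L_1/k}(\mathcal E^s)$ is free of rank $2s$ over $(\Z/q\Z)[\Gal(L_1/k)]$, and it is enough to take $s$ large.

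Embed $\B$ in a projective space. Cutting by general hyperplanes defined over $k$, we get a smooth geometrically connected surface $S\subseteq\B$. By the Lefschetz hyperplane theorem, $H_1(S,\Z)=H_1(\B,\Z)$. Let $m$ be a large multiple of $q$. Choose a Lefschetz pencil, defined over $k$, of sections of $S$ by hypersurfaces of degree $m$. Let $U\subseteq{\mathbb P}^1_k$ be the open set that parametrizes its smooth members, and let $J\to U$ be their relative Jacobian.

The inclusion of the curves in $\B$ induces homomorphisms
\[
\alpha\colon J\to\B\times U,\qquad\beta\colon\B^\vee\times U\to J,
\]
dual to each other up to sign. For a smooth member $C$, the map $H_1(C,\Z)\to H_1(S,\Z)$ is surjective. So $\A'=\ker\alpha$ is an abelian scheme over $U$, and $\beta$ is a closed immersion.

The composition $\alpha\beta$ is a homomorphism between constant abelian schemes, so it comes from a homomorphism $\B^\vee\to\B$ over $k$. On homology it is, up to sign, the cap product $H^1(S,\Z)\to H_1(S,\Z)$ with the class of $C$. This class is $m$ times the hyperplane class. By the hard Lefschetz theorem, $\alpha\beta=q\varphi$ for an isogeny $\varphi\colon\B^\vee\to\B$ defined over $k$.

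Let $N=\ker(\alpha\beta)$. We identify it, through $\beta$, with the intersection of $\A'$ and $\B^\vee$ in each fibre of $J$. The isogeny $\varphi$ maps $N$ onto $\B[q]$. Let $N_0$ be the kernel of the Galois equivariant surjection $N\to\B[q]\to M$, and put
\[
\widetilde\A=\A'/N_0 .
\]
This is an abelian scheme over $U$, and it contains $M\times U$.

\medskip
{\bf The torsion points fixed by the monodromy.} Fix a smooth complex member $C$ of the pencil. Let $\langle\,,\rangle$ be the intersection form on $H_1(C,\Z)$, and let $\Lambda$ be the kernel of $H_1(C,\Z)\to H_1(S,\Z)$. We use three standard facts (see \cite[Chapters 2 and 3]{V}). The lattice $\Lambda$ is generated by the vanishing cycles. These cycles are conjugate up to sign under the monodromy group. For each vanishing cycle $\delta$, the monodromy group contains the transvection $x\mapsto x+\langle x,\delta\rangle\delta$.

The homology of the fibre of $\A'$ is $\Lambda$, and the homology of $\B^\vee$ is identified with $\Lambda^\perp$. Since $N$ is finite, the form is non-degenerate on $V=\Lambda\otimes\Q$. Let $\Lambda^\ast\subset V$ be the dual lattice. As $H_1(C,\Z)$ is unimodular and $\Lambda$ is primitive in it, $\Lambda^\ast$ is the orthogonal projection of $H_1(C,\Z)$ on $V$. Hence
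\[
N=\Lambda^\ast/\Lambda .
\]
So the torsion subgroup of the fibre of $\widetilde\A$ is $V/T$ for a lattice $T$ with $\Lambda\subseteq T\subseteq\Lambda^\ast$, and $M=\Lambda^\ast/T$.

For a vanishing cycle $\delta$ write $\langle\delta,\Lambda\rangle=\kappa\Z$. By conjugacy, the positive integer $\kappa$ does not depend on $\delta$. So $\kappa^{-1}\Lambda\subseteq\Lambda^\ast$, and $N$ contains $(\Z/\kappa\Z)^{{\rm rank}\,\Lambda}$. But $N\subset\B^\vee$ is generated by $2\dim\B$ elements, while the rank of $\Lambda$ is $2g(C)-2\dim\B$, which exceeds $2\dim\B$ because $m$ is large. Therefore $\kappa=1$.

Let $x\in V$ represent a point of $V/T$ fixed by the monodromy. For every vanishing cycle $\delta$ we have $\langle x,\delta\rangle\delta\in T\subseteq\Lambda^\ast$. Since $\kappa=1$, this gives $\langle x,\delta\rangle\in\Z$. So $x\in\Lambda^\ast$. We have proved that
\begin{equation}\label{eq8}
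\text{every point of $V/T$ fixed by the monodromy belongs to $M$.}
\end{equation}

{\bf The specialization.} Choose $t_0\in U(k)$. Choose a finite place $v$ of $k$ such that $\widetilde\A$ extends to an abelian scheme over an open subscheme of ${\mathbb P}^1_{\OO_v}$ containing the section $t_0$. The fibres $\widetilde\A_t$, for $t\in U(k)$ congruent to $t_0$ modulo $v$, all have the same good reduction at $v$. Reduction at a place of $L$ above $v$ is injective on the torsion of order prime to the residue characteristic. So there is a finite non-empty set $\Sigma$ of primes which contains the prime divisors of the order of $\widetilde\A_t(L)_{\rm tors}$ for all these $t$.

Let $\Pi$ be the image of the arithmetic fundamental group of $U$ in
\[
\Gal(L/k)\times\prod_{p\in\Sigma}\GL(T\otimes\Z_p).
\]
It has an open subgroup which is a finite product of finitely generated pro-$p$ groups, so its Frattini subgroup is open. By Serre's form of Hilbert's irreducibility theorem \cite[Section 10.6]{S}, the Galois group at $t$ maps onto $\Pi$ for all $t\in U(k)$ outside a thin set. The complement of a thin set is dense in ${\mathbb P}^1(k_v)$, so we can choose such a $t$ congruent to $t_0$ modulo $v$. Put $\A=\widetilde\A_t$.

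The geometric monodromy has trivial image in $\Gal(L/k)$. So its image on the Tate modules $T_p(\A)$, $p\in\Sigma$, is contained in that of $\Gal(\overline k/L)$. By (\ref{eq8}) and the choice of $\Sigma$, we get $\A(L)_{\rm tors}\subseteq M$. The other inclusion holds by construction, and it respects the action of $\Gal(L/k)$.

Finally, let $p\in\Sigma$. By the theorem of Kazhdan and Margulis \cite[Th\'eor\`eme 5.10]{D1}, the $p$-adic geometric monodromy group is open in ${\rm Sp}(V\otimes\Q_p)$. An endomorphism of $\A_{\overline k}$ commutes with an open subgroup of it, and so it acts on $V_p(\A)$ as a scalar. Hence $\End_{\overline k}(\A)=\Z$. \qed

\bigskip
\noindent{\bf Proof of Corollary \ref{cor5}.} We first recall how to find a Galois extension $L/k$ with group $H=(\Z/q\Z)^2$ in which all the decomposition groups are cyclic. Take a prime $\ell_1\equiv1\pmod q$ unramified in $k$, and let $K_1$ be the subfield of $\Q(\zeta_{\ell_1})$ of degree $q$. Take a prime $\ell_2$ unramified in $k$ and completely split in $K_1(\zeta_q,\ell_1^{1/q})$, and let $K_2$ be the subfield of $\Q(\zeta_{\ell_2})$ of degree $q$. Then $\ell_2$ splits completely in $K_1$ and $\ell_1$ splits completely in $K_2$. No other prime ramifies in $K_1K_2$. So $L=kK_1K_2$ has the required properties.

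Let $X$ be the disjoint union of the $H$-sets $H/C$, where $C$ runs over the cyclic subgroups of $H$. Let $M$ be the abelian group generated by a symbol $P$ and by symbols $D_x$, $x\in X$, with the relations
\[
qP=0,\qquad qD_x=P .
\]
The homomorphism $M\to\Q/\Z$ that sends every $D_x$ to $1/q^2$ shows that $P$ has order $q$. Let $H$ fix $P$ and permute the $D_x$. The quotient $M/\langle P\rangle$ is the permutation module $(\Z/q\Z)[X]$. So $M^H$ is generated by $P$ and by the sums $N_C=\sum_{x\in H/C}D_x$. The index $[H:C]$ is divisible by $q$, so $qN_C=[H:C]P=0$. Hence
\[
qM^H=0 .
\]

Let $\A$ be given by Theorem \ref{teo4}, and identify $M$ with $\A(L)_{\rm tors}$. Let $v$ be a place of $k$. Its decomposition group is a cyclic subgroup $C$ of $H$, which fixes $D_x$ for $x\in H/C$. So $P\in q\A(k_v)$. On the other hand, suppose that a multiple of $P$ is equal to $qD$ with $D\in\A(k)$. Then $D\in\A(k)_{\rm tors}=M^H$, and this multiple is zero. \qed

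\end{document}
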